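# Spin-weighted spheroidal harmonics form a uniform Riesz basis in every horizontal strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Smoller decomposed the spin-weighted spheroidal wave operator, for a fixed azimuthal number $k$ and an aspherical parameter $\Omega$ in a horizontal strip, into one finite block and blocks of dimension at most two. We prove that Jordan chains occur for only finitely many pairs $(k,\Omega)$ in the strip. Outside a bounded set of pairs, the eigenfunctions form a Riesz basis with bounds independent of both $\Omega$ and $k$. The supremum of the norms of the eigenprojections tends to $\sinh(2\operatorname{Im}\Omega)/(2\operatorname{Im}\Omega)$ as $|\operatorname{Re}\Omega|\to\infty$.

## 1. Introduction

Let $2s\in\mathbb N_0$, $k\in s+\mathbb Z$, $\Omega=a+ib$ and $\rho=1-x^2$. The spin-weighted spheroidal wave operator is
$$\mathcal A=\mathcal A_k(\Omega)=-\partial_x\,\rho\,\partial_x+\frac{(\Omega\rho+k-sx)^2}{\rho}\qquad\text{on }L^2((-1,1),dx),$$
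with the boundary condition that selects the solutions bounded at $x=\pm1$. It is the angular part of the Teukolsky equation.

### Known results

For fixed $\Omega$, classical perturbation theory gives a Riesz basis of generalized eigenfunctions [7, V.4.5]. See [11] for recent general results of this kind and [10] for biorthogonal spheroidal expansions. These arguments are not uniform in $\Omega$, because $\operatorname{Im}\mathcal A$ need not be small compared with the spectral gaps.

For $s=0$ and fixed $k$, Finster and Schmid [2] obtained a uniform decomposition in the region $|b|<c/(1+|a|)$.

The strongest uniform result I know of is that of Finster and Smoller [3, Theorem 1.1]. For fixed $s,k$ and $|b|<c$, they construct a complete family of disjoint projections $Q_n$ onto invariant subspaces, with
$$\operatorname{rank}Q_0=N(s,k,c),\qquad \operatorname{rank}Q_n\le2\quad(n\ge1),\qquad \|Q_n\|\le c_2(s,k,c).$$
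Their theorem allows Jordan chains for arbitrarily large $|a|$, and it gives no uniform bound for sums of the $Q_n$. They list the $k$-dependence of their estimates as a remaining problem in the concluding remarks of [4].

### The new result

Let $P_\lambda$ be the Riesz projection of an eigenvalue $\lambda$, and put
$$h(b)=\int_0^1\cosh(2b\theta)\,d\theta=\frac{\sinh 2b}{2b}.$$

**Theorem.** Fix $s$ and $c>0$, and let $\Sigma=\{(k,\Omega):k\in s+\mathbb Z,\ |b|\le c\}$. There are constants $R_0,N_0,C_0$, depending only on $s$ and $c$, such that the following hold.

**(A)** For all but finitely many $(k,\Omega)\in\Sigma$, every eigenvalue of $\mathcal A_k(\Omega)$ is algebraically simple.

**(B)** If $(k,\Omega)\in\Sigma$ and $|k|+|\Omega|\ge R_0$, all eigenvalues are algebraically simple, and the unit eigenfunctions $\phi_n$ form a Riesz basis with
$$C_0^{-1}\sum|\gamma_n|^2\le\Big\|\sum\gamma_n\phi_n\Big\|^2\le C_0\sum|\gamma_n|^2 .$$

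**(C)** For every $(k,\Omega)\in\Sigma$ there are disjoint Riesz projections $Q_n$ with $\operatorname{rank}Q_0=N_0$ and $\operatorname{rank}Q_n=1$ for $n\ge1$. The series $\sum Q_n=1$ converges strongly and unconditionally, and
$$\Big\|\sum_{n\in\mathcal J}Q_n\Big\|\le C_0\qquad\text{for every }\mathcal J\subset\mathbb N_0 .$$

**(D)** As $|a|\to\infty$, we have $\sup_{k,\lambda}\|P_\lambda\|\le h(b)+o(1)$, uniformly in $|b|\le c$. For each fixed $k$ and $b$,
$$\lim_{|a|\to\infty}\ \sup_\lambda\|P_\lambda\|=h(b).$$

Part (C) contains the theorem of [3], whose estimates we do not use. The theorem also has the following consequences.

* The full angular operator $\bigoplus_k\mathcal A_k(\Omega)$ is similar to a normal operator for all but finitely many $\Omega$ in the strip. For $|\Omega|\ge R_0$ its resolvent is bounded by $C_0$ divided by the distance to the spectrum.
* The eigenvalues are simple for real $\Omega$. By (A), all eigenvalues and eigenprojections, for all $k$, therefore continue holomorphically to one common strip around the real axis.
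* By (D), $C_0\ge h(c)$. So (B) cannot hold in a region $|b|\le f(|a|)$ with $f\to\infty$.

We use compactness and do not compute $R_0,N_0,C_0$.

### Method

For a unit eigenfunction, $\|P_\lambda\|=|\int\phi^2dx|^{-1}$. A Liouville–Green analysis (cf. [13, Ch. 6]) estimates this integral on each hemisphere, uniformly in $k$. The two contributions could still cancel, since the potential is a double well whose eigenvalues come in nearly degenerate pairs [1]. We exclude this with the Teukolsky–Starobinsky identity (see [6] for general spin).

The Riesz bound then follows from dissipativity and Carleson's embedding theorem. This idea goes back to Katsnelson [8] and Nikol'skii–Pavlov [12]; see also Treil' [14]. The identity (2) below is also basic in [3].

## 2. Preliminaries

The self-adjoint operator $\mathcal A_k(0)$ has the simple eigenvalues $l(l+1)-s^2$, where $l\in\max(|k|,s)+\mathbb N_0$. Its eigenfunctions are the spin-weighted spherical harmonics [9]. On its domain,
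$$\mathcal A_k(\Omega)-2\Omega k=\mathcal A_k(0)+\Omega^2\rho-2s\Omega x .$$

**Lemma 1.** Let $|\Omega|\le r$, $\varkappa=r^2+2sr$ and $l_*=100(1+\varkappa^2)$. There are Riesz projections $Q_0,Q_1,\dots$ of $\mathcal A$, holomorphic in $\Omega$, such that $\operatorname{rank}Q_0\le l_*+1$, $\operatorname{rank}Q_n=1$ for $n\ge1$, and $Q_0=0$ if $|k|\ge l_*$. Moreover $Q_n=UQ_n^0U^{-1}$, where $\|U-1\|\le\frac12$ and $(Q_n^0)$ is a complete family of mutually orthogonal projections.

*Proof.* This is the classical argument. Let $l_1$ be the least value of $l$ that is at least $l_*$. For $l=l_1+n-1$, $n\geq1$, define $Q_n$ by integrating the resolvent of $\mathcal A-2\Omega k$ over the circle of radius $l$ about $l(l+1)-s^2$. Let $Q_0$ belong to the spectrum with real part less than $l_1^2-s^2$. Let $Q_n^0$ be these projections at $\Omega=0$.

The Neumann series gives $\|Q_n-Q_n^0\|\le2\varkappa/l$. Integration along the separating vertical line gives $\|Q_0-Q_0^0\|\le\varkappa/l_1$. Hence $U=1+\sum(Q_n-Q_n^0)Q_n^0$ satisfies $\|U-1\|^2\le\sum\|Q_n-Q_n^0\|^2\le\frac14$ and $Q_nU=UQ_n^0$. ∎

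In particular, the generalized eigenfunctions are always complete.

By the Frobenius method, eigenspaces are one-dimensional, and the eigenfunctions are the solutions in $\mathcal E_s$, where
$$\mathcal E_\sigma=(1-x)^{|k-\sigma|/2}(1+x)^{|k+\sigma|/2}\,C^\infty[-1,1].$$
For a unit eigenfunction $\phi$ with eigenvalue $\lambda$, put
$$J_+=\int_0^1\phi^2dx,\qquad J_-=\int_{-1}^0\phi^2dx .$$
The kernel of $\mathcal A^*-\bar\lambda$ is spanned by $\bar\phi$. Therefore
$$J_++J_-\ne0\quad\Longrightarrow\quad\lambda\text{ is algebraically simple and }\|P_\lambda\|=|J_++J_-|^{-1}.\tag{1}$$

The reflection $\mathcal Rf(x)=f(-x)$ conjugates $\mathcal A_k(\Omega)$ to $\mathcal A_{-k}(-\Omega)$. So for large $|a|$ it suffices to treat $a\ge1$.

Put $x=\tanh y$, and let a prime denote $\partial_y=\rho\,\partial_x$. The eigenvalue equation becomes
$$\phi''=V\phi,\qquad V=(\Omega\rho+k-sx)^2-\lambda\rho .$$
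As $y\to\pm\infty$, $\phi$ is bounded, while $\phi'$ and $V|\phi|^2$ decay exponentially. Thus
$$\int_{\mathbb R}\big(|\phi'|^2+V|\phi|^2\big)\,dy=0.\tag{2}$$
Define $D=a\,(x+\frac s{2a})^2$ and $d=\int D|\phi|^2dx>0$. The imaginary part of (2) gives
$$\operatorname{Im}\lambda=2b\Big(a+k+\frac{s^2}{4a}-d\Big),\qquad\operatorname{Im}V=-2b\rho\,(D-d).\tag{3}$$

We shall work with sequences of eigenpairs for which $a\to\infty$ and $|b|\le c$, with $k$ arbitrary. The index is suppressed, and assertions refer to all sufficiently late terms. Constants in $\lesssim$, $\simeq$, $O$, and constants called $C$, are independent of the index.

## 3. The hemispheres do not cancel

Put $q=\Omega\rho-k$, $\ell=\lambda-4\Omega k$ and
$$\mathcal M_\sigma=\rho^{-1}\big(-\partial_y^2+(q+\sigma x)^2\big),\qquad\mathcal L_\sigma=\rho^{-1/2}(\partial_y-q-\sigma x).$$
Then
$$\mathcal A-4\Omega k=\mathcal M_s-4s\Omega x,\qquad V=(q+sx)^2-4s\Omega x\rho-\ell\rho .$$
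Inspection of the leading powers at $x=\pm1$ shows that $\mathcal L_\sigma\mathcal E_\sigma\subset\mathcal E_{\sigma-1}$ when $k-\sigma\in\mathbb Z$. Set $f_0=\phi$ and $f_{j+1}=\mathcal L_{s-j}f_j$ for $0\le j<2s$.

**Lemma 2.** There is $\mu\in\mathbb C$ with $f_{2s}=\mu\mathcal R\phi$, and
$$\mu\,(J_+-J_-)=\sum_{j=0}^{2s-1}f_j(0)\,f_{2s-1-j}(0).\tag{4}$$

*Proof.* The first assertion is the Teukolsky–Starobinsky identity; we include a derivation. The formal transpose of $\mathcal L_\sigma$ with respect to $dx$ is
$$\mathcal L_\sigma^t=\rho^{-1/2}\big(-\partial_y-q-(\sigma-1)x\big)=\mathcal R\mathcal L_{1-\sigma}\mathcal R .$$
Multiplying out gives
$$\mathcal L_\sigma^t\mathcal L_\sigma=\mathcal M_\sigma-2\Omega x+\sigma,\qquad\mathcal L_\sigma\mathcal L_\sigma^t=\mathcal M_{\sigma-1}+2\Omega x-\sigma+1,$$
and hence
$$\mathcal M_{\sigma-1}\mathcal L_\sigma-\mathcal L_\sigma\mathcal M_\sigma=-2\Omega(x\mathcal L_\sigma+\mathcal L_\sigma x)+(2\sigma-1)\mathcal L_\sigma .$$

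Let $\mathcal T=\mathcal L_{1-s}\cdots\mathcal L_s$. Let $\mathcal T_j$ be this product with $x$ inserted to the left of its $j$ rightmost factors. Since $[\mathcal L_\sigma,x]=\rho^{1/2}$ and $\mathcal L_{\sigma-1}\rho^{1/2}=\rho^{1/2}\mathcal L_\sigma$, the difference $\mathcal T_{j+1}-\mathcal T_j$ does not depend on $j$. Also $\sum_{\sigma=1-s}^s(2\sigma-1)=0$. Telescoping gives
$$\mathcal M_{-s}\mathcal T-\mathcal T\mathcal M_s=-2\Omega\sum_{j=0}^{2s-1}(\mathcal T_j+\mathcal T_{j+1})=-4s\Omega\,(x\mathcal T+\mathcal Tx).$$
Thus $\mathcal{RT}$ commutes with $\mathcal A$. It preserves $\mathcal E_s$, so $\mathcal{RT}\phi=\mu\phi$ for some $\mu$.

Now let $I_j=\int_0^1f_j\,\mathcal Rf_{2s-j}\,dx$. Then $I_0=\mu J_+$ and $I_{2s}=\mu J_-$. Since $\mathcal Rf_{2s-j}=\mathcal L_{s-j}^t\mathcal Rf_{2s-j-1}$, integration by parts gives $I_j-I_{j+1}=f_j(0)f_{2s-1-j}(0)$. Summing proves (4). ∎

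**Proposition 3.** Along every sequence with $a\to\infty$,
$$|J_++J_-|=|J_+|+|J_-|+o(1).$$

*Proof.* We may pass to subsequences. It suffices to show that $|J_++J_-|\to1$, or $J_+-J_-\to0$, or $J_-\to0$. Put
$$m=|a-k|+|\ell|^{1/2}+a^{1/3},\qquad K=m\,a^{-1/3}.$$

*Case 1: $K$ is bounded.* With $\xi=a^{1/3}x$ we have $\operatorname{Re}V/\rho\ge a^{2/3}(\xi^4/4-C)$. By (2), $\int\xi^4|\phi|^2dx\lesssim1$.

The unit vectors $a^{-1/6}\phi\in L^2(d\xi)$ are therefore tight. They solve differential equations whose coefficients converge locally uniformly along a subsequence. So a subsequence converges in $L^2(\mathbb R)$ to a solution of
$$u_{\xi\xi}=\big((c_1-\xi^2)^2-4s\xi-c_2\big)u,\qquad c_1\in\mathbb R .$$
This is an eigenfunction of a self-adjoint anharmonic oscillator, hence a multiple of a real function. Thus $|J_++J_-|\to1$.

*Case 2: $K\to\infty$.* We may assume that $(a-k)/m\to q_0$ and $\ell/m^2\to\ell_0$. Put $\xi=my$ and $n^2=|\phi(0)|^2+|\phi'(0)|^2/m^2$. Since $a/m^3\to0$, along a subsequence we have, in $C^\infty_{\rm loc}(\mathbb R_\xi)$,
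$$\frac\phi n\to u\ne0,\qquad u_{\xi\xi}=(q_0^2-\ell_0)u,\qquad\frac{f_j}{nm^j}\to(\partial_\xi-q_0)^ju .$$
In particular $|f_j(0)|\lesssim nm^j$, and (4) gives
$$|\mu|\,|J_+-J_-|\lesssim n^2m^{2s-1}.\tag{5}$$
Since $u\notin L^2(\mathbb R)$ and $\|\phi\|=1$, we also have $n^2/m\to0$.

Suppose that $\ell_0\ne0$. On the solution space of the limit equation, $(\partial_\xi+q_0)(\partial_\xi-q_0)=-\ell_0$. Hence $(\partial_\xi-q_0)^{2s}u\ne0$, and $f_{2s}=\mu\mathcal R\phi$ gives $|\mu|\gtrsim m^{2s}$. By (5), $J_+-J_-\to0$.

Suppose now that $\ell_0=0$, so that $|q_0|=1$. On $|y|\le a^{-1/3}$ we have $\operatorname{Re}V\ge m^2/2$. The even function $w=|\phi|^2+|\mathcal R\phi|^2$ therefore satisfies $w''\ge m^2w$ there. At $y=1/m$ we have $w\gtrsim n^2$, because $u$ cannot vanish at both $\xi=\pm1$. Thus $w\gtrsim n^2\cosh(my-1)$ on $[1/m,a^{-1/3}]$. Integrating, we obtain
$$n^2\lesssim m\,e^{-K}.\tag{6}$$

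Write $\mathcal L_\sigma=\rho^{-1/2}e^{ibx}(\partial_y-Q)e^{-ibx}$ with $Q=a\rho-k+\sigma x$ and $|\sigma|\le s$. For $x<0$,
$$\frac{Q^2+Q'}\rho\ge Q^2+2a|x|-s\ge a^{2/3}.$$
Here the term $2a|x|$ suffices if $|x|\ge a^{-1/3}$, and otherwise $|Q|\sim m$. Let $\|\cdot\|_-$ be the norm of $L^2((-1,0),dx)$. Expanding the square and integrating by parts gives, for $f\in\mathcal E_\sigma$,
$$\|\mathcal L_\sigma f\|_-^2\ge a^{2/3}\|f\|_-^2-|a-k|\,|f(0)|^2 .$$
There is no term from $x=-1$, since either $Q$ or $f$ vanishes there.

By (6), the numbers $t_j=a^{-2j/3}\|f_j\|_-^2$ satisfy $t_{j+1}\ge t_j-CK^{2j+2}e^{-K}$. Consequently
$$|\mu|^2\ge\|f_{2s}\|_-^2\ge a^{4s/3}\big(\|\phi\|_-^2-o(1)\big).$$
Along a subsequence, either $\|\phi\|_-\to0$ or $|\mu|\gtrsim a^{2s/3}$. In the first case $J_-\to0$. In the second, (5) and (6) give $|J_+-J_-|\lesssim K^{2s}e^{-K}\to0$. ∎

## 4. A rescaling that is uniform in $k$

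Let $e=\operatorname{Re}\lambda-2a(k+|k|)$. For a reference energy $E>(|k|-a)_+^2$, factor
$$(a\rho-|k|)^2-E\rho=a^2(x^2-w_1)(x^2-w_2),\qquad w_1<w_2,\quad0<w_2\le1 .$$
Put $w_0=\max(w_1,0)$, $\rho_0=1-w_0$, $\delta=w_2-w_0$, and
$$\alpha=\frac\delta{w_2},\qquad\beta=\frac\delta{\rho_0},\qquad\eta=\frac\delta{w_2-w_1},\qquad\omega=\sqrt{\eta w_2}.$$
These four numbers lie in $(0,1]$, and **$\alpha=1$ or $\eta=1$**. From $k^2=a^2(1-w_1)(1-w_2)$ and $1-w_1\le\rho_0/\eta$ we get $|k|\le a\rho_0/\sqrt\eta$.

Define
$$\nu=\frac{\rho_0\sqrt{w_2}}\delta,\qquad S=\frac{a\delta}{\nu\sqrt\eta},\qquad\Lambda=\frac{S\nu^2}{\rho_0}=a\sqrt{\frac{w_2}\eta},\qquad\zeta=\frac{E-e}\Lambda .$$
Since $\rho_0w_2\ge\delta$, we have $\nu\ge1$ and $\Lambda\ge S$. Also $S\ge a\delta^2$. The number $S$ measures the action of one well. We shall use only values of $E$ with $S\ge1$.

On $y\ge0$ put $\tau=\nu(y-\operatorname{artanh}\sqrt{w_0})$, let a dot denote $\partial_\tau$, and set
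$$z=\frac{x^2-w_0}\delta,\qquad X=\frac{x}{\sqrt{w_2}},\qquad R=\frac\rho{\rho_0},\qquad v=1-\eta(1-z),\qquad F=(1-z)v .$$
Then
$$X^2=1-\alpha(1-z),\qquad R=1-\beta z,\qquad\dot z=2XR,\qquad\dot X=\alpha R,\qquad\dot R=-2\beta XR .$$
The well is $0<z<1$ and the pole is $z=1/\beta$. We shall use the following facts without comment.

* If $z<0$, then $\eta=1$, $X\le1$ and $1\le R\le1+|z|$.
* If $0\le z\le1$, then $X^2,v\in[z,1]$ and $1-z\le R\le1$.
* If $z\ge1$, then $1\le X^2\le z\le1/\beta$ and $v\ge\max(1,\eta z)$.

Let $\psi_\pm(\tau)=(\rho_0/\nu)^{1/2}\phi(\pm y)$. Then
$$J_\pm=\int\psi_\pm^2R\,d\tau,\qquad\sum_\pm\int|\psi_\pm|^2R\,d\tau=1 .$$
We call $\int|\psi|^2R\,d\tau$ the *mass*. The two halves differ only in the sign of $s$, so we often omit $\pm$.

With $\hat D=D/\Lambda$ and $\hat d=d/\Lambda$, the equation reads
$$\ddot\psi=W\psi,\qquad W=-S^2F+Sg+SR\big(\zeta-2ib(\hat D-\hat d)\big),\tag{7}$$
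where
$$g=\frac{\mp2sx(a\rho+k)+s^2x^2-b^2\rho^2}{S\nu^2}.$$
Because $S\nu^2=a\rho_0\sqrt{w_2/\eta}\ge1$, the function $g$ is a real linear combination of $XR,X,X^2,R^2$ with bounded coefficients, and $|g|\lesssim(1+X)(1+R)$. Likewise $\hat D$ is a polynomial in $X$ with bounded coefficients, and
$$\hat D=\omega X^2+O\big((1+X)/a\big),\qquad0\le\hat D\lesssim1+\omega X^2 .\tag{8}$$

**Lemma 4.** If $S\ge1$, then
$$\sum_\pm\int\Big(S^{-2}|\dot\psi_\pm|^2+\tfrac12|z|\,|\psi_\pm|^2R\Big)d\tau+\frac\zeta S\le C(s,c).\tag{9}$$
Every eigenvalue has a reference energy with $S\ge1$ and $0\le\zeta\le C(s,c)$.

*Proof.* By (2), inequality (9) follows once we show
$$W_0:=-S^2F+Sg\ge S^2R\,(|z|/2-C).$$
We have
$$W_0\ge R\,(S^2|z|-CS)\quad(z<0),\qquad W_0\ge S^2v(z-1)-CS\sqrt z\quad(z\ge1).\tag{10}$$
This settles $z<0$ and $z\ge C_1$ for a suitable constant $C_1$.

On $0\le z\le C_1$ we have $|W_0|\lesssim S^2$, which suffices where $R\ge\frac12$. If $R<\frac12$ at such a point, then $[z,1/\beta]\subset[\frac12,2C_1]$, and $|\partial_zW_0|\lesssim S^2$ on this interval. At the pole, $W_0=(k\mp s)^2/\nu^2\ge0$. Hence $W_0\ge-CS^2(1/\beta-z)\ge-2CC_1S^2R$, as needed.

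For the last assertion, note that $S$ is continuous in $E$ and tends to infinity with $E$. It tends to zero as $E\downarrow(|k|-a)_+^2$, since $S\le a\sqrt{\delta(w_2-w_1)}$ and $\delta\to0$. So we can choose $E\ge e$ such that either $E=e$ and $S\ge1$, or $S=1$. In the second case (9) bounds $\zeta$. ∎

Call a sequence $(k,\Omega,E,\lambda,\phi)$ *admissible* if $a\to\infty$, $S\ge1$, $\zeta$ is bounded, and either $S$ is bounded or $S\to\infty$. By (8) and (9), an admissible sequence has $\hat d\lesssim1$.

**Proposition 5.** For an admissible sequence there are numbers $T\gtrsim1$, determined by the sequence $(k,a,E)$, with the following properties.

1. $d\lesssim\Lambda/T$.
2. $|J_+|+|J_-|\ge1/h(b)-o(1)$. If $S\to\infty$ and $\alpha,\eta,\omega\to1$, then $|J_+|+|J_-|=1/h(b)+o(1)$.
3. Suppose five admissible sequences have the same $(k,\Omega,E)$, and their eigenvalues satisfy $|\lambda_i-\lambda_1|=o(\Lambda/T)$. Then there are coefficients with $\sum|\gamma_i|^2=1$ and $\|\sum_{i=1}^5\gamma_i\phi_i\|\to0$.

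## 5. Proof of Proposition 5 when $S$ is bounded

Take $T=1$. Assertion 1 is the bound $\hat d\lesssim1$.

On each set $\{|\tau|\le K\}$, the differential equations for $z,X,R$ show that these functions are bounded and that $R\simeq1$. Hence $W$ is bounded there, and so are $\psi$ and $\dot\psi$. By (9), $|\psi|^2\lesssim1+\tau$ for $\tau\ge0$.

We claim that the mass of $\{|\tau|>K\}$ tends to zero as $K\to\infty$, uniformly along the sequence. Fix $L\ge1$. By (9), the mass of $\{|z|>L\}$ is $O(1/L)$. For $z_0\le1$,
$$\int_{z_0\le z\le1}R\,d\tau=\frac{1-X(z_0)}\alpha\le1-z_0 .$$
Since $R\,d\tau\le dz$ for $z\ge1$, it follows that $\int_{|z|\le L}R\,d\tau\le2L+1$.

Thus $\tau$ is bounded below on $\{|z|\le L\}$, because $R\ge1$ for $\tau\le0$. If $\beta\le1/(2L)$, then $R\ge\frac12$ on this set, so $\tau$ is also bounded above. Suppose $\beta\ge1/(2L)$. The last display shows that $z\ge\frac12$ for $\tau\ge2$. There $\dot R\le-\beta R$, so
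$$|\psi|^2R\lesssim(1+\tau)e^{-(\tau-2)/(2L)}.$$
This proves the claim.

Since $S\ge a\delta^2$, we have $\omega\alpha\le\sqrt\delta\to0$. By (8), $\hat D=\omega(1-\alpha)+o(1)(1+|z|)$. With (9) this gives $|\operatorname{Im}W|=o(1)R(1+|z|)$. Hence
$$\operatorname{Im}(\bar\psi\dot\psi)(0)=-\int_0^\infty\operatorname{Im}W\,|\psi|^2d\tau=o(1).$$
After multiplication by a constant phase, the Cauchy data of $\psi$ at $0$ are therefore real up to $o(1)$. Gronwall's inequality gives $\operatorname{Im}\psi\to0$ on each $\{|\tau|\le K\}$. By the claim, $|J_\pm|$ equals the mass of $\psi_\pm$ up to $o(1)$. So $|J_+|+|J_-|\to1$, which proves assertion 2.

For assertion 3, choose the $\gamma_i$ so that the four Cauchy data of $\sum\gamma_i\psi_{i,\pm}$ at $\tau=0$ vanish. The five potentials differ by $o(1)$ on each $\{|\tau|\le K\}$. Gronwall's inequality and the claim finish the proof. ∎

## 6. Proof of Proposition 5 when $S\to\infty$

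Put $M=\log\log\log S$ and $\epsilon=1/M$. Let $v_c$ be the positive root of
$$S^2v_c^3=1-\alpha+v_c .$$
Then $S^{-1}\le v_c\le2S^{-2/3}$. Split each half-line into three parts:

* the *inner zone* $\{v<Mv_c\}$, which may be empty;
* the interval $I=[\tau_1,\tau_2]=\{v\ge Mv_c,\ z\le1-\epsilon\}$, on which $0\le z<1$;
* the *outer zone* $\{z>1-\epsilon\}$.

On $I$ we use the classical time, measured from the outer end:
$$t(\tau)=\int_\tau^{\tau_2}\frac{R\,d\tau}{\sqrt F},\qquad|dt|=\frac{|dz|}{2X\sqrt{(1-z)v}},\qquad T=t(\tau_1).$$
Then
$$\int_0^TX^2dt\le\frac\pi2,\qquad\int_0^Tz\,dt\le1,\qquad1\lesssim T\lesssim\log a .\tag{11}$$
For the last bound, if $\eta\le\frac12$, then $v\ge\frac12$ and $T\lesssim1$. Otherwise $S\le2a$, and $v\ge\max(z,1/S)$ gives $T\lesssim\log S$.

Define
$$G(t)=\int_0^t(\omega X^2-\hat d)\,dt .$$
This function is concave and is the same on both halves. Let $t_*$ be the first time at which $G=-1$, or $t_*=T$ if there is none. By (11), $\hat d\,t_*\le1+\pi/2$, and $G$ has bounded variation on $[0,t_*]$.

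### Step 1. The Liouville–Green approximation

On $I$ we have $SF\gtrsim M$. By (7),
$$W=-S^2F\,(1+O(\epsilon)),\qquad|\dot W|\lesssim S^2X+S,\qquad|\ddot W|\lesssim S^2 .$$
We claim that
$$\int_I\Big(\frac{|\ddot W|}{|W|^{3/2}}+\frac{|\dot W|^2}{|W|^{5/2}}\Big)d\tau\lesssim\int_I\frac{F+X^2}{SF^{5/2}}\,d\tau\to0 .\tag{12}$$
The part $z\ge\frac12$ has length $O(M)$ and contributes $O(M^{7/2}/S)$. On the part $z\le\frac12$ we have $F\simeq v$ and $d\tau\simeq dz/X$.

If $\eta=1$, then $v=z\le X^2\le S^2v_c^2z$ on $I$. The contribution is at most
$$Cv_c\int_{Mv_c}^\infty z^{-2}dz=C/M.$$
If $\alpha=1$, then $v\ge\max(X^2,M/S)$ and $d\tau\simeq dX$. The contribution is at most
$$CS^{-1}\int_0^\infty(X^2+M/S)^{-3/2}dX=C/M.$$
This proves (12).

Let $p=\sqrt{-W}=S\sqrt F(1+o(1))$ and $\Phi=\int_\tau^{\tau_2}p\,d\tau$. We have
$$\operatorname{Im}p=-\frac{\operatorname{Im}W}{2\operatorname{Re}p}=(1+o(1))\,b\,(\hat D-\hat d)\frac R{\sqrt F}.$$
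By (8) and (11), $\operatorname{Im}\Phi=bG+o(1)$ for $0\le t\le t_*$. In particular $\operatorname{Im}\Phi$ is bounded there.

The functions $p^{-1/2}e^{\pm i\Phi}$ have Wronskian of modulus $2$ and solve $\ddot\chi=\big(W+p^{1/2}\partial_\tau^2(p^{-1/2})\big)\chi$. Variation of constants, Gronwall's inequality and (12) give, uniformly for $0\le t\le t_*$,
$$\psi=p^{-1/2}\big(Ae^{i\Phi}+Be^{-i\Phi}+o(\sqrt N)\big),\qquad N=|A|^2+|B|^2>0 .\tag{13}$$
The bounds just used also give $|\dot W|/|W|^{3/2}=O(\epsilon)$ on $I$. So
$$\dot\psi=-ip^{1/2}\big(Ae^{i\Phi}-Be^{-i\Phi}+o(\sqrt N)\big).\tag{14}$$

### Step 2. The outer zone

Put $\mathfrak m=\int_{\tau_2}^\infty v|\psi|^2R\,d\tau$. In this zone $X,v\ge\frac12$, $-\dot F\ge XRv$ and $|\dot g|+|\dot R|\lesssim XR$. Hence
$$\operatorname{Re}\dot W\ge\tfrac14S^2Rv .$$
Also $\omega^2X^4=\eta x^2X^2\lesssim v$, so $|\hat D-\hat d|\lesssim\sqrt v$. With $\Gamma=\int_{\tau_2}^\tau\operatorname{Im}W\,d\tau$ and $R\,d\tau\le dz$, we obtain
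$$|\Gamma\operatorname{Im}W|\lesssim S^2Rv\,(z-1+\epsilon).$$

Let $H=|\dot\psi|^2-\operatorname{Re}W|\psi|^2$ and $j=\operatorname{Im}(\bar\psi\dot\psi)$. Differentiating $H-2\Gamma j$, which vanishes at infinity, gives
$$H(\tau_2)=\int_{\tau_2}^\infty\big(\operatorname{Re}\dot W+2\Gamma\operatorname{Im}W\big)|\psi|^2d\tau .\tag{15}$$
On $z\le1+2\epsilon$, the term containing $\Gamma$ contributes $O(\epsilon S^2\mathfrak m)$.

On $z\ge1+\epsilon$, (10) gives $\operatorname{Re}W\ge\frac12S^2v(z-1)$. Let $\chi$ be piecewise linear in $z$, rising from $0$ at $1+\epsilon$ to $1$ at $1+2\epsilon$. The Agmon identity
$$\int\big(|\partial_\tau(\chi\psi)|^2+\operatorname{Re}W|\chi\psi|^2\big)d\tau=\int\dot\chi^2|\psi|^2d\tau\lesssim\epsilon^{-2}\mathfrak m$$
shows that the region $z\ge1+2\epsilon$, if it is nonempty, contributes $O(\epsilon^{-2}\mathfrak m)$ to the $\Gamma$ term.

Both errors can be absorbed in (15). By (13) and (14),
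$$S^2\mathfrak m\lesssim H(\tau_2)\lesssim S\sqrt\epsilon\,N .$$
Therefore
$$\int_{\tau_2}^\infty\big(1+|\hat D-\hat d|\big)|\psi|^2R\,d\tau=o(N/S).\tag{16}$$
It follows that $j(\tau_2)=-\int_{\tau_2}^\infty\operatorname{Im}W|\psi|^2d\tau=o(N)$. On the other hand, (13) and (14) give $j(\tau_2)=|B|^2-|A|^2+o(N)$. Hence
$$|A|^2=\tfrac12N+o(N),\qquad|B|^2=\tfrac12N+o(N).\tag{17}$$

### Step 3. Averaging, and the equality $t_*=T$

We have $\partial_t\operatorname{Re}\Phi=(1+o(1))SF/R$. The function $R/(SF)$ is $O(\epsilon)$ on $I$. It is rational in $z$ of bounded degree, so its total variation is also $O(\epsilon)$. Write
$$e^{\pm2i\operatorname{Re}\Phi}=\pm\frac R{2iSF}\,\partial_te^{\pm2i\operatorname{Re}\Phi}+o(1)$$
and integrate by parts. For any $f$ with uniformly bounded supremum and variation, this gives
$$\int_0^{t_*}fe^{\pm2i\operatorname{Re}\Phi}dt=o\Big(1+\int_0^{t_*}|f|\,dt\Big).$$

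Inserting (13) and (17), and using (8) and (11), we obtain the following integrals over $\{0\le t\le t_*\}$:
$$\int|\psi|^2R\,d\tau=\frac NS\Big(\int_0^{t_*}\cosh(2bG)\,dt+o(1+t_*)\Big),\tag{18}$$
$$\Big|\int\psi^2R\,d\tau\Big|=\frac NS\big(t_*+o(1+t_*)\big),\tag{19}$$
$$\int(\hat D-\hat d)|\psi|^2R\,d\tau=\frac NS\Big(\int_0^{G(t_*)}\cosh(2b\theta)\,d\theta+o(1)\Big).\tag{20}$$

By the definition of $d$, the integrals over the full half-lines satisfy
$$\sum_\pm\int(\hat D-\hat d)|\psi_\pm|^2R\,d\tau=0 .\tag{21}$$
Suppose that $G(t_*)=-1$. Concavity gives $\partial_tG(t_*)\le-1/T$. Between this point and the equator $y=0$, we then have $\hat D-\hat d\le-1/T+C/a<0$. Together with (16) and (20), this makes the left side of (21) negative, a contradiction.

Hence $t_*=T$ and $\hat d\,T\le1+\pi/2$. This proves assertion 1.

### Step 4. The inner zone

Let $\mathcal N=N_++N_-$. We show that
$$\text{the mass of the inner zones is }o(\mathcal NT/S).\tag{22}$$
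Assume they are nonempty. Put $m=S\sqrt{v_c}\ge\sqrt S$ and $Z=\{|v|\le Mv_c\}$. On $Z$ we have $|z|\le Mv_c$, $R\simeq1$ and $|W|\lesssim Mm^2$.

The $\tau$-length of $Z$ is $O(M/m)$. Indeed, if $1-\alpha\ge2Mv_c$, then $X\gtrsim Sv_c^{3/2}$ on $Z$, and we use $d\tau\simeq dz/X$. Otherwise $\dot X\simeq1$ and $X^2\le3Mv_c$ on $Z$, while $S^2v_c^2\le3M$, which gives the same bound.

At $\tau_1$, (13) and (14) give $m|\psi|^2+|\dot\psi|^2/m\lesssim\sqrt M\,N$. By Gronwall's inequality, this quantity is at most $e^{CM^2}N$ throughout $Z$.

The sets $\{v<-Mv_c\}$ of the two halves, if nonempty, join to one interval around the equator. There $\operatorname{Re}W\ge m^2R$ by (10). Integrating $|\dot\psi|^2+\operatorname{Re}W|\psi|^2$ over this interval bounds its mass by $m^{-2}\sum_\pm|\psi_\pm\dot\psi_\pm|$, evaluated at the endpoints. Altogether, the inner mass is at most
$$e^{CM^2}\frac{\mathcal N}{m^2}=\frac{\mathcal NT}S\cdot\frac{e^{CM^2}}{Sv_cT}.$$

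It remains to check that $Sv_cT\gtrsim\log S$, since $e^{CM^2}=o(\log S)$. This is clear if $Sv_c\ge\log S$. Otherwise $1-\alpha\le(\log S)^3/S$. Also $1-\eta\le Mv_c$, because the inner zone is nonempty. Thus $X^2\simeq v\simeq z$ on $\{S^{-1/2}\le z\le\frac12\}\subset I$, and $T\gtrsim\log S$. As $Sv_c\ge1$, this proves (22).

### Step 5. Conclusion

Since $X$ is monotone, (8), (11) and assertion 1 give $|\hat D-\hat d|\lesssim1/T$ in the inner zone. So (16) and (20)–(22) imply $G(T)=o(1)$.

Let $Y(t)=\omega\alpha\int_0^tz\,dt$. This function is increasing and concave, and $Y\le1$ by (11). Since $G-Y$ is linear,
$$G(t)=Y(t)-\frac tTY(T)+o(1),\qquad0\le Y(t)-\frac tTY(T)\le1-\frac tT .\tag{23}$$
By (16), (18), (19) and (22),
$$1=\frac{\mathcal NT}S\big(\mathcal K+o(1)\big),\qquad|J_+|+|J_-|=\frac{\mathcal NT}S\big(1+o(1)\big),$$
where $\mathcal K=T^{-1}\int_0^T\cosh(2bG)\,dt$. By (23), $1\le\mathcal K\le h(b)+o(1)$. This proves the inequality in assertion 2.

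Suppose that $\alpha,\eta,\omega\to1$. Then $|dt/dz|\to1/(2z\sqrt{1-z})$ locally uniformly on $(0,1)$, so $T\to\infty$. Each fixed level $z_0\in(0,1)$ is reached in bounded time, and $Y\to\sqrt{1-z_0}$ there. Thus $Y(\theta T)\to1$ and $G(\theta T)\to1-\theta$ for $0<\theta\le1$. By dominated convergence, $\mathcal K=h(b)+o(1)$. This completes assertion 2.

For assertion 3, note that $W_i-W_1=-SR(\lambda_i-\lambda_1)/\Lambda$. On $I$ we therefore have $p_i/p_1\to1$ and
$$|\Phi_i-\Phi_1|\lesssim T|\lambda_i-\lambda_1|/\Lambda\to0 .$$
Choose the $\gamma_i$ so that the corresponding combinations of the four amplitudes $A_\pm,B_\pm$ vanish. Each $\mathcal N_i$ is $O(S/T)$. By (13), the combination of the $\psi_i$ is $o(\sqrt{S/T})\,|p_1|^{-1/2}$ on $I$, so its mass there is $o(1)$. Its mass outside $I$ is $o(1)$ by (16) and (22). ∎

## 7. Proof of the Theorem

### Simplicity and the upper bound in (D)

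By Lemma 4, every sequence of eigenpairs with $a\to\infty$ has an admissible subsequence. Propositions 3 and 5 give $|J_++J_-|\ge1/h(b)-o(1)$. By (1), there is $a_0=a_0(s,c)$ such that for $a\ge a_0$ all eigenvalues are algebraically simple and $\|P_\lambda\|\le2h(c)$. The upper bound in (D) follows as well.

### Counting eigenvalues

After increasing $a_0$, there is $n_0=n_0(s,c)$ such that, for $a\ge a_0$ and every eigenvalue $\lambda$,
$$\#\{\lambda'\in\operatorname{spec}\mathcal A:\ |\lambda'-\lambda|\le4c\,d\}\le n_0 .\tag{24}$$

Otherwise this number tends to infinity along an admissible sequence. The disc has radius $O(\Lambda/T)$, so all eigenvalues in it have bounded $\zeta$ for the same $E$. By the pigeonhole principle, five distinct ones lie within $o(\Lambda/T)$ of each other. Assertion 3 of Proposition 5 gives $f=\sum\gamma_i\phi_i\to0$ with $\sum|\gamma_i|^2=1$. This contradicts $|\gamma_i|=\|P_{\lambda_i}f\|\le2h(c)\|f\|$.

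### Proof of (B)

Let $a\ge a_0$. If $b=0$, the eigenfunctions are orthonormal, so assume $b\ne0$. Put
$$\pi_n=d_n+\frac{i\operatorname{Re}\lambda_n}{2b}.$$
From $\mathcal A-\mathcal A^*=4ib\,(a+k+\frac{s^2}{4a}-D)$ and (3) we get
$$(\pi_m+\bar\pi_n)\langle\phi_m,\phi_n\rangle=2\langle D\phi_m,\phi_n\rangle .$$
For finite sums it follows that
$$\Big\|\sum\gamma_n\phi_n\Big\|^2=2\int_{-1}^1\int_0^\infty\Big|\sum\gamma_nD(x)^{1/2}\phi_n(x)e^{-\pi_nt}\Big|^2dt\,dx .\tag{25}$$

Consider the real intervals with centre $\operatorname{Im}\pi_n$ and length $d_n$. Suppose finitely many of them share a point, and let $d_n$ be the largest of their lengths. By (3), all the corresponding eigenvalues lie within $4|b|d_n$ of $\lambda_n$. By (24), these intervals therefore overlap at most $n_0$ times. Hence, for every real interval $\mathcal I$,
$$\sum_{d_n\le|\mathcal I|,\ \operatorname{Im}\pi_n\in\mathcal I}d_n\le2n_0|\mathcal I| .$$

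So $\sum d_n\delta_{\pi_n}$ is a Carleson measure on the right half-plane, with constant at most $2n_0$. Carleson's embedding theorem [5, Ch. II] states that $H^2$ embeds in $L^2$ of such a measure, with squared norm at most an absolute multiple of the Carleson constant. By the Laplace transform and duality, this means
$$\int_0^\infty\Big|\sum u_ne^{-\pi_nt}\Big|^2dt\le Cn_0\sum\frac{|u_n|^2}{d_n}.$$
Apply this in (25) for each $x$. Since $\int D|\phi_n|^2dx=d_n$, we obtain
$$\Big\|\sum\gamma_n\phi_n\Big\|^2\le2Cn_0\sum|\gamma_n|^2 .$$

The dual inequality is $\sum|\langle f,\phi_n\rangle|^2\le2Cn_0\|f\|^2$. If $f=\sum\gamma_n\phi_n$, biorthogonality and (1) give $|\gamma_n|=\|P_{\lambda_n}\|\,|\langle\bar f,\phi_n\rangle|$. Hence
$$\sum|\gamma_n|^2\le8Cn_0\,h(c)^2\|f\|^2 .$$
The $\phi_n$ are complete by Lemma 1. This proves (B) for $a\ge a_0$, and by reflection for $a\le-a_0$.

For $|a|\le a_0$ and large $|k|$, (B) follows from Lemma 1 with $r=a_0+c$. This fixes $R_0$.

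### Proof of (A) and (C)

By (B), it remains to treat $|k|+|\Omega|<R_0$. Apply Lemma 1 with $r=R_0+1$.

For each of these finitely many $k$, the discriminant of the characteristic polynomial of $\mathcal A|_{\operatorname{ran}Q_0}$ is holomorphic in $|\Omega|<r$. It is nonzero at $\Omega=0$, so it has finitely many zeros in $|\Omega|\le R_0$. The other projections have rank one. This proves (A).

In Lemma 1, every sum of the $Q_n$ has norm at most $\|U\|\|U^{-1}\|\le3$, and $\operatorname{rank}Q_0$ is bounded by an integer $N_0=N_0(s,c)$. In the range of (B), every sum of eigenprojections has norm at most $C_0$. In both ranges the series converges unconditionally. Merging rank-one projections into $Q_0$ until its rank is $N_0$, and taking $C_0\ge3$, proves (C).

### Sharpness in (D)

Fix $k$ and $b$. For a fixed nonzero $\chi\in C_c^\infty(\mathbb R)$, the function $f=\chi(\sqrt a\,x)$ satisfies $\|(\mathcal A-a^2)f\|\lesssim a\|f\|$. By (B), there is an eigenvalue $\lambda=a^2+O(a)$.

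Take $E=e$. Then $w_1\to0$ and $w_2\to1$, so $S\sim a$ and $\alpha,\eta,\omega\to1$. Propositions 3 and 5, together with (1), give $\|P_\lambda\|\to h(b)$. ∎

## References

1. M. Casals, A. C. Ottewill, *High frequency asymptotics for the spin-weighted spheroidal equation*, arXiv:gr-qc/0409012.
2. F. Finster, H. Schmid, *Spectral estimates and non-selfadjoint perturbations of spheroidal wave operators*, arXiv:math-ph/0405010.
3. F. Finster, J. Smoller, *A spectral representation for spin-weighted spheroidal wave operators with complex aspherical parameter*, arXiv:1507.05756.
4. F. Finster, J. Smoller, *Linear stability of rotating black holes: outline of the proof*, arXiv:1609.03171.
5. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
6. E. G. Kalnins, W. Miller, G. C. Williams, *Teukolsky–Starobinsky identities for arbitrary spin*, J. Math. Phys. 30 (1989).
7. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
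8. V. È. Katsnelson, *Conditions under which systems of eigenvectors of some classes of operators form a basis*, Funct. Anal. Appl. 1 (1967), 122–132.
9. J. N. Goldberg, A. J. Macfarlane, E. T. Newman, F. Rohrlich, E. C. G. Sudarshan, *Spin-s spherical harmonics and ð*, J. Math. Phys. 8 (1967).
10. L. London, *Bi-orthogonal harmonics for the decomposition of gravitational radiation I*, arXiv:2006.11449.
11. B. Mityagin, P. Siegl, *Riesz property in the case of multiple eigenvalues*, arXiv:2605.04659.
12. N. K. Nikol'skii, B. S. Pavlov, *Eigenvector bases of completely nonunitary contractions and the characteristic function*, Math. USSR-Izv. 4 (1970), 91–134.
13. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
14. S. R. Treil', *A spatially compact system of eigenvectors forms a Riesz basis if it is uniformly minimal*, Dokl. Akad. Nauk SSSR 288 (1986), 308–312.
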